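\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\midr}{mid}

\begin{document}
\title[Lipschitz retractions for group actions]{Lipschitz retractions for uniformly Lipschitzian group actions on hyperconvex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act by uniformly $L$-Lipschitzian mappings, with bounded orbits, on a hyperconvex space $M$. Wi\'snicki and Wo\'sko proved that $\Fix G$ is a H\"older retract of $M$ if $L<\sqrt2$. We show that if $M$ is a hyperconvex Banach space or its unit ball, and either $L<(1+\sqrt3)/2$, or $G=\mathbb Z_2$ and $L<\sqrt2$, then the action is bi-Lipschitz conjugate to an action by linear isometries. Consequently $\Fix G$ is a Lipschitz retract of $M$. Both constants are optimal for the conjugacy, and for every $L>\sqrt2$ there is an $L$-Lipschitzian involution of $\ell_\infty^2$ whose fixed-point set is not a Lipschitz retract. For arbitrary hyperconvex spaces we improve the H\"older exponent for all $L<\sqrt2$ and show that it tends to $1$ as $L\to1$.
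\end{abstract}

\maketitle

\section{Introduction}

Following N. Aronszajn and P. Panitchpakdi \cite{ArPa}, we call a metric space $(M,d)$ hyperconvex if closed balls $B(x_i,r_i)$, $i\in I$, have a common point whenever $d(x_i,x_j)\le r_i+r_j$ for all $i,j\in I$. Such spaces are complete. The hyperconvex real Banach spaces are, up to isometry, the spaces $C(K)$ with $K$ compact and extremally disconnected (see \cite{Ke}). These spaces and their unit balls, in particular $\ell_\infty$, $L_\infty$ and their balls, are the basic examples.

For nonexpansive mappings, fixed-point sets are as regular as the space itself. J. Baillon \cite{Ba} proved that the common fixed points of a commuting nonexpansive family on a bounded hyperconvex space form a nonexpansive retract, and U. Lang \cite{La} proved the same for groups of isometries with bounded orbits. A. Wi\'snicki and J. Wo\'sko \cite{WiWo} considered groups of uniformly $L$-Lipschitzian mappings with bounded orbits. Their main theorem says that for $L<\sqrt2$ the set $\Fix G$ of common fixed points is a nonempty H\"older continuous retract of $M$. They state no exponent. Their proof iterates a $4L$-Lipschitzian mapping which shrinks orbits by the factor $L^2/2$, and this gives $\log(2/L^2)/\log(8/L)$, a number that never exceeds $1/3$. We ask how regular the retraction can be, and in particular whether it can be Lipschitz.

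Section 2 deals with arbitrary hyperconvex spaces. In Theorem \ref{holder} we obtain the exponent $\log(2/L^2)/\log(2/L)$ for all $L<\sqrt2$, and an exponent of the form $1-o(L-1)$ as $L\to1$.

Our main result is Theorem \ref{main} in Section 3. If $M$ is a hyperconvex Banach space or its unit ball and $L<(1+\sqrt3)/2\approx1.366$, then a bi-Lipschitz change of variables turns the action into an action by linear isometries. For involutions this holds in the whole range $L<\sqrt2$. In both cases $\Fix G$ is a Lipschitz retract of $M$, with constant $L/\sqrt{2-L^2}$ (Corollary \ref{retract}). The proof combines a sharp nonlinear form of the Amir--Cambern theorem \cite{Am,Ca} with a lattice version of the averaging in Bochner's linearization theorem \cite{Bo}.

In Section 4 we show that neither constant in Theorem \ref{main} can be increased, and that Lipschitz retractions need not exist for any $L>\sqrt2$. Thus $\sqrt2$ is the exact threshold for Lipschitz retractions onto the fixed-point sets of involutions of hyperconvex Banach spaces. We do not know whether $\Fix G$ is a Lipschitz retract for every group and every hyperconvex space when $L<\sqrt2$; see Remark \ref{open}.

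Throughout, $\{T_g:g\in G\}$ is a group of uniformly $L$-Lipschitzian mappings of $M$. This means that $L\ge1$, $T_e$ is the identity, $T_{gh}=T_gT_h$, and
\[
d(T_gx,T_gy)\le Ld(x,y),\qquad g\in G,\ x,y\in M.
\]
We write $O(x)=\{T_gx:g\in G\}$ and $\delta(x)=\diam O(x)$, and we always assume that the orbits are bounded. The function $\delta$ is $2L$-Lipschitzian and vanishes exactly on $\Fix G$. The Hausdorff distance is denoted by $D$ and the Lipschitz constant of a mapping by $\Lip$. Banach spaces are real.

\section{H\"older retractions}

In this section $M$ is any hyperconvex space. A nonempty intersection $A=\bigcap_iB(c_i,r_i)$ of closed balls is called admissible. Hyperconvexity gives
\begin{equation}\label{dist}
\dist(y,A)=\sup_i\max\{d(y,c_i)-r_i,0\},\qquad y\in M.
\end{equation}
It also shows that balls $B(y_j,s_j)$ have a common point in $A$ provided that $d(y_j,y_k)\le s_j+s_k$ and $\dist(y_j,A)\le s_j$ for all $j,k$.

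The construction in \cite{WiWo} uses centers whose radii depend on the point. We use radii fixed in advance, which makes the passage to the center nonexpansive. For an admissible set $A$ with $\diam A\le2\rho$ put
\[
A^\rho=A\cap\bigcap_{z\in A}B(z,\rho).
\]

\begin{lemma}\label{center}
The set $A^\rho$ is admissible, $\diam A^\rho\le\rho$, and
\begin{equation}\label{distc}
\dist(y,A^\rho)=\max\Big\{\dist(y,A),\ \sup_{z\in A}d(y,z)-\rho\Big\}.
\end{equation}
If $A_1,A_2$ are admissible sets of diameter at most $2\rho$, then $D(A_1^\rho,A_2^\rho)\le D(A_1,A_2)$.
\end{lemma}

\begin{proof}
The balls $B(z,\rho)$, $z\in A$, have a common point in $A$, so $A^\rho$ is admissible. The bound on its diameter is clear, and \eqref{distc} is a case of \eqref{dist}. If $y\in A_2^\rho$, both terms of \eqref{distc} for $A=A_1$ are at most $D(A_1,A_2)$. The last assertion follows by symmetry.
\end{proof}

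The next lemma joins the selection argument of \cite{KKM} to a standard iteration (cf. \cite[Prop. 1.10]{BeLi}).

\begin{lemma}\label{iteration}
Let $0<q<1$ and $0<\kappa\le1$. Suppose that to every $\rho>0$ and every $x$ with $\delta(x)\le2\rho$ there corresponds an admissible set $A_\rho(x)$ such that
\begin{enumerate}
\item[(i)] $D(A_\rho(x),A_\rho(y))\le Ld(x,y)$;
\item[(ii)] if $y\in A_\rho(x)$, then $d(x,y)\le2\rho$ and $\delta(y)\le2q\rho$;
\item[(iii)] if $\delta(x)\le\kappa\rho$, then $x\in A_\rho(x)$.
\end{enumerate}
Then there are a retraction $R:M\to\Fix G$ and a constant $C=C(L,q,\kappa)$ such that
\begin{equation}\label{hold}
d(Rx,Ry)\le C\max\{\delta(x),\delta(y),d(x,y)\}^{1-\alpha}\,d(x,y)^\alpha
\end{equation}
for all $x\ne y$, where $\alpha=\log(1/q)/\log(L/q)$.
\end{lemma}

\begin{proof}
Fix $\rho$. By (iii) and Zorn's lemma, the identity on $\{\delta\le\kappa\rho\}$ has a maximal extension $\Phi_\rho$ to an $L$-Lipschitzian partial selection of $A_\rho$. If $\delta(x)\le2\rho$, then by (i) the balls $B(\Phi_\rho y,Ld(x,y))$, with $y$ in the domain of $\Phi_\rho$, have a common point in $A_\rho(x)$. By maximality, $\Phi_\rho$ is defined on all of $\{\delta\le2\rho\}$.

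Given $x$, choose $\rho\in\{q^j:j\in\mathbb Z\}$ with $\delta(x)\le\kappa\rho$, and put $x_0=x$, $x_{n+1}=\Phi_{q^n\rho}x_n$. By (ii), $\delta(x_n)\le2q^n\rho$ and $d(x_n,x_{n+1})\le2q^n\rho$. Hence $(x_n)$ converges to a point $Rx\in\Fix G$. A larger $\rho$ only adds initial steps which do not move $x$, so $Rx$ does not depend on $\rho$. Clearly $Rx=x$ for $x\in\Fix G$.

Let $x\neq y$, let $\Delta$ be the maximum in \eqref{hold}, and choose $\rho=q^j$ with $q\kappa\rho<\Delta\le\kappa\rho$. For every $n\ge0$,
\[
d(Rx,Ry)\le L^nd(x,y)+\frac{4\Delta q^n}{\kappa q(1-q)}.
\]
Take the least $n$ with $(q/L)^n\le d(x,y)/\Delta$. Then $q^n\le(d(x,y)/\Delta)^\alpha$ and $L^n\le L(\Delta/d(x,y))^{1-\alpha}$, which gives \eqref{hold}.
\end{proof}

Note that \eqref{hold} implies that $R$ is $\alpha$-H\"older on bounded sets, and that \eqref{hold} remains true if $\alpha$ is decreased.

\begin{theorem}\label{holder}
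Let $\{T_g:g\in G\}$ be a group of uniformly $L$-Lipschitzian mappings with bounded orbits on a hyperconvex space $M$.
\begin{enumerate}
\item[(a)] If $L<\sqrt2$, there is a retraction $R:M\to\Fix G$ satisfying \eqref{hold} with
\[
\alpha=\frac{\log(2/L^2)}{\log(2/L)}.
\]
\item[(b)] If $L=1+\varepsilon$, $0<\varepsilon\le1/16$, there is such a retraction with
\[
\alpha=1-\frac{\varepsilon}{\log(1/(7\varepsilon))}.
\]
\end{enumerate}
In both cases $C$ depends only on $L$.
\end{theorem}

\begin{proof}
Let $\delta(x)\le2\rho$.

(a) Put $Z(x)=\bigcap_gB(T_gx,\rho)$ and $A_\rho(x)=Z(x)^\rho$. Condition (i) follows from \eqref{dist} and Lemma \ref{center}, and (iii) holds with $\kappa=1$. For (ii) we repeat the estimate of \cite{WiWo}. If $y\in A_\rho(x)$, then $d(x,y)\le\rho$ and $d(T_gy,T_hx)\le L\rho$ for all $g,h$. So $\dist(T_gy,Z(x))\le(L-1)\rho$ by \eqref{dist}. Therefore $d(y,T_gy)\le L\rho$ and $\delta(y)\le L^2\rho$. Lemma \ref{iteration} applies with $q=L^2/2$.

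(b) Let $A_0$ be the intersection of all closed balls containing $O(x)$, so that $\diam A_0=\delta(x)$. Define $A_{k+1}=A_k^{\rho_k}$, where $\rho_k=2^{-k}\rho$. Then $\diam A_k\le2\rho_k$. Choose $n$ with $\varepsilon/2<2^{-n}\le\varepsilon$ and put $A_\rho(x)=A_n$. By \eqref{dist}, $A_0$ is an $L$-Lipschitzian function of $x$ in the Hausdorff metric, so Lemma \ref{center} gives (i). If $\delta(x)\le2^{1-n}\rho$, then $A_n=A_0\ni x$, which gives (iii).

To prove (ii) we estimate
\[
e_k=\sup\{\dist(T_gy,A_k):y\in A_k,\ g\in G\}.
\]
Let $y\in A_0$, $O(x)\subset B(w,r)$ and $r'=\min\{r,\rho\}$. There is $w'$ with $d(w,w')\le r-r'$ and $O(x)\subset B(w',r')$: take $w'=w$ if $r\le\rho$, and use hyperconvexity otherwise. The ball $B(T_g^{-1}w',Lr')$ contains $O(x)$ and hence $y$. Thus
\[
d(T_gy,w)\le L^2r'+r-r'\le r+(L^2-1)\rho,
\]
and $e_0\le(L^2-1)\rho$ by \eqref{dist}. If $y\in A_{k+1}$ and $z\in A_k$, then $d(T_gy,z)\le Ld(y,T_g^{-1}z)\le L(\rho_k+e_k)$. By \eqref{distc}, $e_{k+1}\le Le_k+(L-1)\rho_k$. Consequently $e_n\le L^n(L-1)(L+3)\rho$.

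Since $n\varepsilon\le5/16$, we have $L^n(L+3)<6$. So every $y\in A_n$ satisfies
\[
\delta(y)\le\diam A_n+2e_n\le14\varepsilon\rho,
\]
and also $d(x,y)\le\diam A_0\le2\rho$. Lemma \ref{iteration} applies with $q=7\varepsilon$, and its exponent is $1-\log L/\log(L/q)\ge1-\varepsilon/\log(1/q)$.
\end{proof}

\section{Lipschitz retractions}

Now let $X=C(K)$, where $K$ is compact and extremally disconnected, and let $M$ be either $X$ or its closed unit ball. The interior of $M$ is denoted by $M^\circ$. For $1\le L<\sqrt2$ write $L=\cos\theta+\sin\theta$ with $0\le\theta<\pi/4$, and put
\[
a=\cos\theta,\qquad b=\sin\theta.
\]
Thus $a+b=L$ and $a-b=\sqrt{2-L^2}$.

It is convenient to work with signed points. Let $\Sigma=K\times\{-1,1\}$. For $s=(k,\iota)\in\Sigma$ and $x\in X$ put $-s=(k,-\iota)$ and $x(s)=\iota x(k)$. Then $X$ is the space of odd continuous functions on $\Sigma$, and $\|x\|=\max_\Sigma x$. Call a clopen set $U\subset\Sigma$ small if $U\cap(-U)=\emptyset$, and let $e_U\in X$ be equal to $1$ on $U$, $-1$ on $-U$ and $0$ elsewhere. Small sets form a base of the topology of $\Sigma$. If $s'\ne-s$, there is $u\in X$ with $u(s)=u(s')=\|u\|=1$.

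Let $\mathcal S$ be the semigroup of operators $Sx=x\circ\sigma$, where $\sigma:\Sigma\to\Sigma$ is continuous and odd. The last observation shows that
\begin{equation}\label{apart}
\|\lambda S-\mu S'\|=\lambda+\mu\qquad(S,S'\in\mathcal S,\ S\ne S',\ \lambda,\mu\ge0).
\end{equation}
The norm of a linear operator equals its Lipschitz constant on $M$. Further, if $T_1,T_2:M\to M$ are $L$-Lipschitzian and $\Lip(T_i-AS_i)\le B$ for some $S_i\in\mathcal S$ and $A,B\geq0$, then
\begin{equation}\label{comp}
\Lip(T_1T_2-A^2S_1S_2)\le BL+AB,
\end{equation}
because $T_1T_2-A^2S_1S_2=(T_1-AS_1)\circ T_2+AS_1(T_2-AS_2)$.

In the next two statements $T:M\to M$ is a bijection such that $T$ and $T^{-1}$ are $L$-Lipschitzian, $1\le L<\sqrt2$. We put $c=2/L-L>0$.

\begin{lemma}\label{interior}
$T(M^\circ)=M^\circ$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $T(M^\circ)\subset M^\circ$, and we may assume that $M$ is the ball. Suppose that $\|x\|<1$ and $Tx(t)=-1$ for some $t\in\Sigma$. Choose $r>0$ with $\|x\|+r\le1$ and $Lr\le1$, a number $0<\mu<cr$, and a small set $V\ni t$ on which $Tx<-1+\mu$. The points $Tx+\rho e_V$, $0\le\rho\le Lr$, lie in $M$. By continuity, one of them equals $Ty$ with $\|y-x\|=r$.

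Let $y'=2x-y\in M$. Then $\|Ty'-Tx\|\le Lr$, and $Ty'-Tx\ge-\mu$ on $V$. Hence
\[
2r/L\le\|Ty-Ty'\|\le Lr+\mu,
\]
which contradicts $\mu<cr$.
\end{proof}

Nonlinear versions of the Amir--Cambern theorem go back to K. Jarosz \cite{Ja}; see also \cite{Go}. E. M. Galego and A. L. Porto da Silva \cite{GaPo1,GaPo2} proved that bi-Lipschitz bijections of $C(K)$ spaces with $L<\sqrt2$ induce homeomorphisms of the underlying spaces, and estimated their distance to isometries. The following theorem is of the same kind. We need an estimate of the Lipschitz constant, on the ball as well, and with exactly the constants $a$ and $b$, so we give a complete proof.

\begin{theorem}\label{AC}
There is a unique $S\in\mathcal S$ such that $\Lip(T-aS)\le b$. It has an inverse in $\mathcal S$, and $\Lip(T^{-1}-aS^{-1})\le b$.
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{apart}, since $a>b$. For $x\in M^\circ$ put $r(x)=1$ if $M=X$, and $r(x)=\frac12\min\{1-\|x\|,1-\|Tx\|\}$ if $M$ is the ball. By Lemma \ref{interior} this is a positive continuous function, so
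\[
P=\{(x,r):x\in M^\circ,\ 0<r<r(x)\}
\]
is connected.

\emph{Step 1.} We construct a continuous odd mapping $\sigma:\Sigma\to\Sigma$ for which the following condition holds with $\gamma=c$:
\begin{equation}\label{dom}
\begin{gathered}
(T(x+u)-Tx)(t)\ge\gamma\|u\|\\
\text{whenever }x\in M^\circ,\ t\in\Sigma\text{ and }u(\sigma t)=\|u\|<r(x).
\end{gathered}
\end{equation}

For $(x,r)\in P$ let $\Gamma_{x,r}$ be the closed set of all $(s,t)\in\Sigma\times\Sigma$ such that
\[
(Ty-Tx)(t)\ge\frac{2r}{L}-L\max\{\|y-x\|,\ |2r-(y-x)(s)|\}\quad\text{for all }y\in M.
\]
In particular,
\begin{equation}\label{cone}
(s,t)\in\Gamma_{x,r},\ u(s)=\|u\|=r\quad\Longrightarrow\quad(T(x+u)-Tx)(t)\ge cr.
\end{equation}

Every $s$ is the first coordinate of a pair in $\Gamma_{x,r}$. Indeed, for a small set $U\ni s$ choose $t_U$ with $(T(x+2re_U)-Tx)(t_U)\ge2r/L$. Then for all $y\in M$,
\begin{align*}
(Ty-Tx)(t_U)&\ge\frac{2r}L-L\|y-x-2re_U\|\\
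&\ge\frac{2r}L-L\max\Big\{\|y-x\|,\ \sup_U|2r-(y-x)|\Big\}.
\end{align*}
Any cluster point $t$ of $(t_U)$, as $U$ shrinks to $s$, satisfies $(s,t)\in\Gamma_{x,r}$.

Every $t$ is the second coordinate of a pair in $\Gamma_{x,r}$. Indeed, let $V$ be a nonempty small set. By continuity there is $\rho\in(0,Lr]$ such that $Tx+\rho e_V=T(x+u)$ with $\|u\|=r$. Choose $s$ with $u(s)=r$, and then $t$ with $(s,t)\in\Gamma_{x,r}$. By \eqref{cone}, $e_V(t)>0$, that is, $t\in V$. So the set of second coordinates is dense, and it is compact.

Next, let $(s,t)\in\Gamma_{x,r}$ and $(s',-t)\in\Gamma_{x',r'}$, where
\begin{equation}\label{near}
2L\|x-x'\|+L|r-r'|<c(r+r').
\end{equation}
We claim that $s'=-s$. Otherwise there is $u$ with $u(s)=u(s')=\|u\|=1$, and \eqref{cone} gives
\[
(T(x+ru)-Tx)(t)\ge cr,\qquad(T(x'+r'u)-Tx')(t)\le-cr'.
\]
Subtracting these inequalities, we contradict \eqref{near}.

Taking $(x',r')=(x,r)$, we see that $\Gamma_{x,r}=\{(\sigma_{x,r}t,t):t\in\Sigma\}$ for an odd mapping $\sigma_{x,r}$. It is continuous because its graph is compact. The claim also shows that $\sigma_{x,r}$ is a locally constant function of $(x,r)\in P$. So it equals one fixed mapping $\sigma$, and \eqref{cone} gives \eqref{dom}. Put $Sx=x\circ\sigma$.

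\emph{Step 2.} If \eqref{dom} holds for some $\gamma\in(0,L]$, then
\begin{equation}\label{lin}
\Lip\Big(T-\frac{L+\gamma}2S\Big)\le\frac{L-\gamma}2.
\end{equation}

To see this, let $x\in M^\circ$, $0<N=\|u\|<r(x)$, $t\in\Sigma$, $p=u(\sigma t)$ and $\lambda=(N+p)/(2N)\in[0,1]$. Given $\mu>0$, choose a small set $U\ni\sigma t$ on which $|u-p|\le\mu$. Let $v=\lambda Ne_U$ on $U\cup(-U)$ and $v=\lambda u$ elsewhere. Then
\[
v(\sigma t)=\|v\|=\frac{N+p}2,\qquad\|u-v\|\le\frac{N-p}2+\mu.
\]
Apply \eqref{dom} to $v$, use the Lipschitz condition to pass from $x+v$ to $x+u$, and let $\mu\to0$. We obtain
\[
(T(x+u)-Tx)(t)\ge\gamma\frac{N+p}2-L\frac{N-p}2=\frac{L+\gamma}2\,Su(t)-\frac{L-\gamma}2\|u\|.
\]
This holds for all $t\in\Sigma$, so
\[
\Big\|T(x+u)-Tx-\frac{L+\gamma}2Su\Big\|\le\frac{L-\gamma}2\|u\|.
\]
Since $M^\circ$ is convex and dense in $M$, \eqref{lin} follows.

\emph{Step 3.} Steps 1 and 2 with $\gamma=c$ give $\Lip(T-S/L)\le L-1/L$. Applied to $T^{-1}$, they give $S'\in\mathcal S$ with $\Lip(T^{-1}-S'/L)\le L-1/L$. By \eqref{comp},
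\[
\|I-L^{-2}S'S\|\le L^2-L^{-2}.
\]
If $S'S\ne I$, then \eqref{apart} yields $1+L^{-2}\le L^2-L^{-2}$, that is, $L^2\ge2$. Hence $S'S=I$, and similarly $SS'=I$.

\emph{Step 4.} Let $\gamma$ be the largest number in $[c,L]$ for which \eqref{lin} holds both for $(T,S)$ and for $(T^{-1},S^{-1})$. Put $A=(L+\gamma)/2$ and $B=(L-\gamma)/2$. If $u(\sigma t)=\|u\|<r(x)$ and $w=T(x+u)-Tx$, then the estimate for $T^{-1}$, evaluated at $\sigma t$, gives
\[
\|u\|=u(\sigma t)\le Aw(t)+B\|w\|\le Aw(t)+BL\|u\|.
\]
Thus \eqref{dom} holds with $\gamma$ replaced by
\[
\gamma'=\frac{1-BL}{A}=\frac{2-L^2+L\gamma}{L+\gamma},
\]
and necessarily $\gamma'\le L$. The same is true for $T^{-1}$. By Step 2 and the maximality of $\gamma$ we have $\gamma'\le\gamma$, which means that $\gamma^2\ge2-L^2=(a-b)^2$. Hence $A\ge a$, and
\[
\Lip(T-aS)\le B+(A-a)=L-a=b.
\]
The same estimate holds for $T^{-1}-aS^{-1}$.
\end{proof}

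The space $X$ is an order complete lattice. For a bounded family $(x_g)$ in $X$ put
\[
\midr_gx_g=\frac12\Big(\sup_gx_g+\inf_gx_g\Big),
\]
with the supremum and infimum taken in $X$. This operation is monotone and commutes with translations, so
\begin{equation}\label{mid}
\Big\|\midr_gx_g-\midr_gy_g\Big\|\le\sup_g\|x_g-y_g\|.
\end{equation}
It also commutes with every invertible element $S$ of $\mathcal S$. Indeed, such an $S$ is composition with a homeomorphism of $K$ followed by a change of sign on a clopen set, and the change of sign merely interchanges the supremum and the infimum on that set.

\begin{theorem}\label{main}
Let $M$ be a hyperconvex Banach space $X$ or its closed unit ball, and let $\{T_g:g\in G\}$ be a group of uniformly $L$-Lipschitzian mappings of $M$ with bounded orbits. Suppose that
\[
L<\frac{1+\sqrt3}2,\qquad\text{or}\qquad G=\mathbb Z_2\ \text{ and }\ L<\sqrt2.
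\]
Then there are a representation $g\mapsto S_g$ of $G$ by linear isometries of $X$ and a bijection $H:M\to M$ such that $HT_g=S_gH$ for all $g\in G$ and
\[
\sqrt{2-L^2}\,\|x-y\|\le\|Hx-Hy\|\le L\|x-y\|,\qquad x,y\in M.
\]
\end{theorem}

\begin{proof}
Let $S_g$ be the isometry assigned to $T_g$ by Theorem \ref{AC}. By uniqueness, $S_e=I$ and $S_{g^{-1}}=S_g^{-1}$. If $G=\mathbb Z_2$, this already shows that $g\mapsto S_g$ is a homomorphism. In the other case $\theta<\pi/6$. Suppose that $S_{gh}\ne S_gS_h$. Then \eqref{apart} and \eqref{comp} give
\[
a+a^2=\|aS_{gh}-a^2S_gS_h\|\le b+bL+ab,
\]
that is,
\[
\cos\theta-\sin\theta+\cos2\theta-\sin2\theta\le0.
\]
The left-hand side is strictly decreasing on $[0,\pi/4]$ and vanishes at $\pi/6$, a contradiction. So $g\mapsto S_g$ is a homomorphism in both cases.

Put $Q_g=S_g^{-1}T_g$ and
\[
Hx=\midr_gQ_gx.
\]
This is well defined because the orbits are bounded, and $H(M)\subset M$. Since $Q_gT_h=S_hQ_{gh}$, we have $HT_h=S_hH$. Since $\Lip(Q_g-aI)\le b$ for all $g$, it follows from \eqref{mid} that $E=H-aI$ is $b$-Lipschitzian. This gives both inequalities for $H$.

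It remains to prove that $H$ is onto. If $M=X$ and $z\in X$, the fixed point of the contraction $x\mapsto(z-Ex)/a$ solves $Hx=z$.

Let $M$ be the ball, and let $\pi:X\to M$ be the pointwise truncation to $[-1,1]$. We first check that
\begin{equation}\label{faces}
x\in M,\ s\in\Sigma,\ x(s)=1\quad\Longrightarrow\quad Hx(s)=1.
\end{equation}
Fix any $x\in M$, $g\in G$ and $s\in\Sigma$. Put $w=Q_gx$, $\lambda=1-w(s)$ and $w'=\pi(w+\lambda e_U)$, where $U\ni s$ is small. Then $(w'-w)(s)=\|w'-w\|=\lambda$. By Theorem \ref{AC}, $\Lip(Q_g^{-1}-aI)\le b$, and so
\[
1-x(s)\ge(Q_g^{-1}w'-x)(s)\ge(a-b)\lambda.
\]
In terms of functions on $K$ this says that
\[
1-\frac{1-x}{a-b}\le Q_gx\le-1+\frac{1+x}{a-b}.
\]
These bounds are continuous functions independent of $g$, so they hold for $Hx$ too. This proves \eqref{faces}.

Now let $z\in M$, and let $x$ be the fixed point of the contraction $x\mapsto\pi((z-Ex)/a)$ of $M$. If $|x(s)|<1$, then $Hx(s)=z(s)$. If $x(s)=1$, then $z(s)\ge a+Ex(s)=Hx(s)=1$ by \eqref{faces}, so again $Hx(s)=z(s)$. The case $x(s)=-1$ follows by passing to $-s$. Hence $Hx=z$.
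\end{proof}

\begin{corollary}\label{retract}
Under the assumptions of Theorem \ref{main} there is a retraction $R:M\to\Fix G$ with
\[
\Lip R\le\frac{L}{\sqrt{2-L^2}}.
\]
Moreover, $\Fix G$ is bi-Lipschitz equivalent to a hyperconvex Banach space if $M=X$, and to the unit ball of such a space if $M$ is the ball.
\end{corollary}

\begin{proof}
Let $Y=\{x\in X:S_gx=x\text{ for all }g\}$. The mapping $\Pi x=\midr_gS_gx$ is a nonexpansive retraction of $X$ onto $Y$, and $\Pi(M)\subset M$. Hence $Y$ is hyperconvex. Since $\Fix G=H^{-1}(Y\cap M)$, we can take $R=H^{-1}\Pi H$.
\end{proof}

\section{Sharpness of the constants}

Both examples of this section live in $\ell_\infty^2$, the plane with the maximum norm.

\begin{example}\label{rotation}
Let $\mathbb Z_3$ act on $\ell_\infty^2$ by the Euclidean rotations through multiples of $2\pi/3$. The two nontrivial rotations have norm $(1+\sqrt3)/2$. The group of linear isometries of $\ell_\infty^2$ has order $8$, so it has no element of order $3$. Thus Theorem \ref{main} fails for $L=(1+\sqrt3)/2$, even if $H$ is only required to be a homeomorphism.
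\end{example}

The second example is a reflection in a nonrectifiable quasiline. That quasilines admit bi-Lipschitz reflections was discovered by L. Ahlfors \cite{Ah1}, and the extension formula used below is the classical one of J. Becker and Ahlfors \cite{Be,Ah2}. We need to keep track of the constants.

\begin{theorem}\label{snow}
Let $L>\sqrt2$ and $\eta=\frac14(1-\sqrt2/L)$. There is an $L$-Lipschitzian involution $T$ of $\ell_\infty^2$ with the following property: if a retraction of $\ell_\infty^2$ onto $\Fix T$ is $\alpha$-H\"older on bounded sets, $0<\alpha\le1$, then
\[
\alpha\le1-\log_2(1+\eta^2/4)<1.
\]
In particular, $\Fix T$ is not a Lipschitz retract.
\end{theorem}

\begin{proof}
We identify the plane with $\mathbb C$ and write $z=x+iy$ and $k=4\eta<1$. For $y>0$ let
\[
\psi(z)=\sum_{n\ge0}e^{i2^nz},\qquad e^{\eta\psi(z)}=1+\sum_{m\ge1}a_me^{imz},
\]
so that $a_m\ge0$. Put
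\[
\varphi(z)=\sum_{m\ge1}\frac{a_m}{im}e^{imz},\qquad f(z)=z+\varphi(z).
\]
Then $f'=e^{\eta\psi}$. Since $|\psi'(z)|\le\sum2^ne^{-2^ny}\le2\int_0^\infty e^{-ty}\,dt=2/y$, we have
\begin{equation}\label{becker}
2y|f''(z)|\le k|f'(z)|.
\end{equation}
Integrating the bound for $\psi'$ gives $f'(iy)=O(y^{-2\eta})$ as $y\to0$. Hence
\[
\sum_m\frac{a_m}m=\int_0^\infty(f'(iy)-1)\,dy<\infty.
\]
It follows that $\varphi$ is bounded and continuous on the closed upper half-plane, and that $y\varphi'(z)$ is bounded and tends to $0$ uniformly as $y\to0$. Therefore the formulas
\[
F(z)=f(z)\quad(y\ge0),\qquad F(\bar z)=f(z)+(\bar z-z)f'(z)\quad(y>0)
\]
define a continuous mapping of $\mathbb C$ at bounded distance from the identity.

This mapping is a homeomorphism. Indeed, define $F_\tau$ in the same way from $f(\cdot+i\tau)$, $\tau>0$. It is of class $C^1$ on $\mathbb C$, and by \eqref{becker} it satisfies $|\bar\partial F_\tau|\le k|\partial F_\tau|$ with $\partial F_\tau\ne0$. Being a proper local diffeomorphism of $\mathbb C$, it is a homeomorphism. Thus the $F_\tau$ are quasiconformal with a common bound on the dilatation, and $F_\tau\to F$ uniformly as $\tau\to0$. A nonconstant locally uniform limit of such mappings is a homeomorphism onto an open set \cite[Ch. II, \S5]{LeVi}. Since $F$ is proper, it is onto.

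Define $T$ by $T(F(z))=F(\bar z)$, $z\in\mathbb C$. Then $T$ is an involution and $\Fix T=F(\mathbb R)$. At the point $f(z)$, $y>0$, the differential of $T$ sends $f'(z)\xi$ to
\[
f'(z)\bar\xi+(\bar z-z)f''(z)\xi.
\]
By \eqref{becker} it multiplies Euclidean lengths by factors between $1-k$ and $1+k$. As $T=T^{-1}$, the differential has Euclidean norm at most $1/(1-k)$ everywhere off $\Fix T$. If a segment meets $\Fix T$, we cut it at its first and last points in $\Fix T$, which $T$ does not move. It follows that $T$ is $1/(1-k)$-Lipschitzian in the Euclidean norm. So in the maximum norm its Lipschitz constant is at most $\sqrt2/(1-k)=L$.

Suppose that a retraction onto $F(\mathbb R)$ is $\alpha$-H\"older on bounded sets. Below, $C$ denotes constants independent of $N$, $h$ and $y$. Retracting a segment, we obtain an $\alpha$-H\"older path $[0,1]\to F(\mathbb R)$ from $F(0)$ to $F(2\pi+2)$. If $0\le x_0<\dots<x_N\le2\pi+2$, the first times $t_j$ at which the path visits $F(x_j)$ are increasing. Hence
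\[
\sum_{j=1}^N|F(x_j)-F(x_{j-1})|\le C\sum_{j=1}^N(t_j-t_{j-1})^\alpha\le CN^{1-\alpha}.
\]
For $0<h\le1$ take $N=\lceil2\pi/h\rceil$ and $x_j=x+jh$, and integrate over $x\in[0,h]$. This gives
\[
\int_0^{2\pi}|\varphi(x+h)-\varphi(x)|\,dx\le C|h|^\alpha.
\]
Since $\varphi$ is bounded and $2\pi$-periodic, the estimate extends to all real $h$. Let $P_y$ be the Poisson kernel of the half-plane. Then
\[
\varphi'(x+iy)=\int_{\mathbb R}P_y'(h)\big(\varphi(x-h)-\varphi(x)\big)\,dh,
\]
and $\int_{\mathbb R}|P_y'(h)||h|^\alpha\,dh=Cy^{\alpha-1}$. Consequently
\begin{equation}\label{upper}
\int_0^{2\pi}|f'(x+iy)|\,dx\le Cy^{\alpha-1},\qquad0<y\le1.
\end{equation}

On the other hand, write
\[
e^{\eta\psi(z)/2}=\prod_{n\ge0}\exp\Big(\frac\eta2e^{i2^nz}\Big)=\sum_{m\ge0}c_me^{imz}.
\]
Then $c_m\ge(\eta/2)^{\nu(m)}$, where $\nu(m)$ is the number of ones in the binary expansion of $m$. For $y=2^{-N}$, Parseval's identity gives
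\[
\int_0^{2\pi}|f'(x+iy)|\,dx=2\pi\sum_{m\ge0}c_m^2e^{-2my}\ge2\pi e^{-2}\sum_{m<2^N}c_m^2\ge2\pi e^{-2}\Big(1+\frac{\eta^2}4\Big)^N.
\]
Comparing this with \eqref{upper} and letting $N\to\infty$, we obtain $2^{1-\alpha}\ge1+\eta^2/4$.
\end{proof}

\begin{remark}\label{open}
By Corollary \ref{retract} and Theorem \ref{snow}, the threshold for Lipschitz retractions in hyperconvex Banach spaces is exactly $\sqrt2$ for involutions, and lies between $(1+\sqrt3)/2$ and $\sqrt2$ for arbitrary groups. We have not decided the endpoint $L=\sqrt2$ for involutions, nor closed the gap for general groups. Example \ref{rotation} shows that the gap cannot be closed by linearization. For general hyperconvex spaces, Theorem \ref{snow} shows that the threshold is at most $\sqrt2$. We do not know whether it exceeds $1$, and Theorem \ref{holder} is the best that we can prove.
\end{remark}

\end{document}
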